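\documentclass[reqno]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,titlesec,parskip}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\titleformat{\subsection}[runin]{\bfseries}{}{0pt}{}[.]

\newcommand{\M}{\mathcal{M}}
\newcommand{\Sa}{\mathcal{S}}
\newcommand{\Ts}{\mathcal{T}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\Hol}{\Lambda_\alpha^\circ}

\title{Riesz transforms on semigroup H\"older classes\\ by completing squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

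\begin{document}
\maketitle

\begin{abstract}
Gonz\'alez-P\'erez proved that the Riesz transform of a Markovian semigroup with $\Gamma^2\geq0$ is bounded on the homogeneous H\"older classes of that semigroup. We give a simpler proof. The gradient estimate at its core follows from expanding one square and completing another. The curvature condition is applied to a single element, and the gradient form is never differentiated along the semigroup. The proof covers the whole weak-$\ast$ completed class and gives the bound $9/(1-\alpha)$.

\vskip5pt
\noindent\textbf{Keywords.} Riesz transforms; H\"older classes; Markovian semigroups; von Neumann algebras; resolvents.
\end{abstract}

\section*{Introduction}

A bounded function on $\RR^n$ is H\"older continuous of order $0<\alpha<1$ exactly when its Poisson integral has finite seminorm
\[
  \|f\|_{\Hol}=\sup_{s>0}\,s^{1-\alpha}\Big\|\frac{d}{ds}P_sf\Big\|_\infty ,
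\]
see \cite[Chapter V]{SteSI}. This expression does not mention the metric. Gonz\'alez-P\'erez \cite{GP} used it to attach H\"older classes $\Hol(\Ts)$ to any Markovian semigroup $\Ts=(e^{-tA})_{t\geq0}$ on a von Neumann algebra $\M$, with $P_s=e^{-sA^{1/2}}$. These classes were later characterized by Campanato-type conditions \cite{HJ,HJL}.

Write the gradient form of $\Ts$ as $\Gamma[f]=|\delta f|^2$, where $\delta$ takes values in columns over $\M$. The Riesz transform is $\R=\delta A^{-1/2}$. The main theorem of \cite{GP} is the following, which we state with the constant that our proof gives. The setting is that of \cite{GP} and is recalled below.

\begin{ltheorem}\label{thm:A}
Assume that $\Gamma^2\geq0$ and that $\delta$ satisfies the intertwining identity \eqref{eq:intertwining}. For every $0<\alpha<1$, the Riesz transform extends to a weak-$\ast$ continuous operator with
\[
  \big\|\R:\Hol(\Ts)\to\Hol(\Ts;H^c)\big\|\leq\frac{9}{1-\alpha}.
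\]
\end{ltheorem}

We also prove the underlying equivalence \cite[Theorem 3.7]{GP}, which needs no intertwining. It concerns the space-time gradient $\widehat\Gamma[P_sf]=\Gamma[P_sf]+|\frac{d}{ds}P_sf|^2$.

\begin{ltheorem}\label{thm:B}
Assume that $\Gamma^2\geq0$. For every $0<\alpha<1$ and $f\in\M$,
\[
  \|f\|_{\Hol}\leq\sup_{s>0}\,s^{1-\alpha}\big\|\widehat\Gamma[P_sf]\big\|_\infty^{1/2}\leq\frac{9}{1-\alpha}\,\|f\|_{\Hol}.
\]
\end{ltheorem}

Both theorems rest on the estimate $\|\delta P_sf\|_\infty\lesssim s^{-1}\|f\|_\infty$. They follow from it by one integration in $s$, a classical step \cite[Chapter V]{SteSI} that we take as in \cite{GP}. What we simplify is the estimate itself.

In \cite{GP} it is proved as follows. Differentiation along the semigroup gives $\Gamma[T_tf]\leq T_t\Gamma[f]$, and a convexity inequality for $\Gamma$ transfers this to $P_s$. An identity of Junge and Mei \cite{JM10,JM12} then expresses $P_s\widehat\Gamma[P_sf]$ as a derivative, which is bounded through a triple subordination integral. The shortest alternative we know is to subordinate the reverse Poincar\'e inequality $2t\,\Gamma[T_tf]\leq T_t|f|^2-|T_tf|^2$ of Bakry--\'Emery theory \cite[Section 4.7]{BGL}. That gives a better numerical constant than ours. However, it still requires differentiating an expression containing $\Gamma[T_tf]$ along the semigroup and then taking an integral out of the unbounded form $\Gamma$.

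Our proof of the estimate has neither step. It consists of two observations. Expanding a square gives
\[
  2t\,\Gamma[g]\leq(1+tA)^{-1}\big|(1+tA)^2g\big|^2 .
\]
Completing a square in the subordination kernel shows that
\[
  \big(1+\tfrac49s^2A\big)P_s\quad\text{is an average of the operators }T_v .
\]
The estimate is obtained by substituting the second into the first. No result of \cite{GP} is used.

The first observation is a stationary counterpart of the reverse Poincar\'e inequality, and it uses Bernstein's classical device of adding a square to the squared gradient. Bounds for $\Gamma[g]$ in terms of $g$ and $Ag$ are known in the commutative theory, see \cite[Theorem 3.1]{AMS}. Positive resolvents are combined with $\Gamma^2\geq0$, for a different purpose, in \cite[Section 3]{GHH}. The second observation is akin to the monotonicity of $P_s/s$ used by Mei \cite{Mei}. We have not found either of the two in this form in the literature.

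\section{Preliminaries}

\subsection*{Markovian semigroups}
Let $\M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$, and write $|f|^2=f^\ast f$. Let $\Ts=(T_t)_{t\geq0}$, $T_t=e^{-tA}$, be a \emph{Markovian semigroup}: a pointwise weak-$\ast$ continuous semigroup of normal, unital, completely positive maps that are $\tau$-preserving and symmetric.

For $\rho\in L^1(\RR_+)$, the weak-$\ast$ integral $\int_0^\infty\rho(v)T_v\,dv$ is a normal map of norm at most $\|\rho\|_1$. When $\rho$ is a probability density we call it an \emph{average}. Products of averages are averages. Every average $\Theta$ is unital and completely positive, so it satisfies the Kadison--Schwarz inequality $|\Theta f|^2\leq\Theta|f|^2$.

Two examples are the resolvent $J_t=\int_0^\infty e^{-v}T_{tv}\,dv$ and the Poisson semigroup, which is given by the subordination formula \cite{SteLP}
\begin{equation}\label{eq:sub}
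  P_s=\int_0^\infty\phi_s(v)\,T_v\,dv,\qquad \phi_s(v)=\frac{s}{2\sqrt\pi}\,v^{-3/2}e^{-s^2/4v}.
\end{equation}
The map $s\mapsto\phi_s$ is $C^1$ from $(0,\infty)$ to $L^1(\RR_+)$. Hence $s\mapsto P_s$ is $C^1$ in operator norm. We denote its derivative by $P_s'$. By scaling, $\|P_s'\|\lesssim1/s$.

\subsection*{The test algebra}
As in \cite[Section 3]{GP}, we assume given a weak-$\ast$ dense $\ast$-subalgebra $\Sa\subset L^1(\M)\cap\M$ that is invariant under $A^{1/2}$, $T_t$ and $P_s$. It is then invariant under $A$. For $g\in\Sa$ we have, in norm,
\[
  \frac{d}{dv}T_vg=-T_vAg,\qquad P_s'g=-P_sA^{1/2}g,\qquad J_t(1+tA)g=g .
\]

\subsection*{Columns}
For a Hilbert space $H$, let $\M[H^c]$ be the space of columns $\xi=(\xi_j)$, indexed by an orthonormal basis of $H$, for which $|\xi|^2=\sum_j\xi_j^\ast\xi_j$ belongs to $\M$. It is a weak-$\ast$ closed corner of $\M\,\overline\otimes\,\mathcal B(H)$, with norm $\|\xi\|_\infty=\||\xi|^2\|_\infty^{1/2}$. The maps $T_t$ and $P_s$ act on it entrywise, and we keep the same notation for them.

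\section{Basic definitions}

Let $E$ be $\M$ or $\M[H^c]$, and let $0<\alpha<1$. Denote by $X_\alpha(E)$ the dual of $L^1(\RR_+,s^{\alpha-1}ds;E_\ast)$ for the pairing $\int_0^\infty\langle\omega(s),u(s)\rangle\,ds$. This is the weighted $L^\infty$-space with norm $\operatorname{ess\,sup}_s s^{1-\alpha}\|u(s)\|_\infty$. We identify an element $f\in E$ such that $\|f\|_{\Hol}<\infty$ with the function $s\mapsto P_s'f$ in $X_\alpha(E)$. This identification preserves the seminorm and discards the fixed points of the semigroup.

\begin{definition}[{\cite[Definition 2.2 and Section 3]{GP}}]
The \emph{homogeneous H\"older class} is the weak-$\ast$ closure of $\{f\in E:\|f\|_{\Hol}<\infty\}$ in $X_\alpha(E)$. It is denoted by $\Hol(\Ts)$ when $E=\M$ and by $\Hol(\Ts;H^c)$ when $E=\M[H^c]$.
\end{definition}

\section{Boundedness of the Riesz transforms}

\subsection*{The gradient form}
For a sesquilinear map $B:\Sa\times\Sa\to\Sa$, write $B[f]=B(f,f)$ and define the derived form $B'$ by
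\begin{equation}\label{eq:derived}
  2B'(f,g)=B(Af,g)+B(f,Ag)-AB(f,g).
\end{equation}
The gradient form $\Gamma$ is derived from $(f,g)\mapsto f^\ast g$, and $\Gamma^2$ is derived from $\Gamma$. \emph{From now on we assume that $\Gamma^2[g]\geq0$ for all $g\in\Sa$.}

As in \cite{GP}, we fix a linear map $\delta:\Sa\to\M[H^c]$ with $\Gamma[g]=|\delta g|^2$; for constructions see \cite{CS,JM10}. In particular $\Gamma[g]\geq0$. The intertwining identity, needed only for Theorem \ref{thm:A}, is
\begin{equation}\label{eq:intertwining}
  \delta T_tg=T_t\delta g\qquad(g\in\Sa,\ t\geq0).
\end{equation}

\subsection*{The gradient estimate}
The core of the paper is the following inequality.

\begin{proposition}\label{prp:key}
For every $s>0$ there is an average $\Theta_s$ such that
\[
  \Gamma[P_sf]\leq\frac{9}{2s^2}\,\Theta_s|f|^2\qquad(f\in\Sa).
\]
\end{proposition}

The two observations from the Introduction are the next two lemmas.

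\begin{lemma}\label{lem:expand}
Let $t>0$ and $L=1+tA$. Then $2t\,\Gamma[g]\leq J_t|L^2g|^2$ for every $g\in\Sa$.
\end{lemma}

\begin{proof}
Expanding $B[h+tAh]$ and using \eqref{eq:derived} gives, for any form $B$ and any $h\in\Sa$,
\[
  B[Lh]=L\,B[h]+2t\,B'[h]+t^2B[Ah].
\]
Apply this first to $B=|\cdot|^2$ and $h=Lg$, and then to $B=\Gamma$ and $h=g$. Dropping positive terms, we get
\[
  |L^2g|^2\;\geq\;L|Lg|^2+2t\,\Gamma[Lg]\;\geq\;L\big(|Lg|^2+2t\,\Gamma[g]\big).
\]
Now apply the positive map $J_t$, which cancels $L$, and drop $|Lg|^2$.
\end{proof}

\begin{lemma}\label{lem:complete}
For every $s>0$, the operator $(1+\frac49s^2A)P_s$ agrees on $\Sa$ with an average $Q_s$.
\end{lemma}

\begin{proof}
The function $\phi_s$ vanishes at $0$ and at $\infty$. Integration by parts in \eqref{eq:sub} therefore gives $AP_sf=\int_0^\infty\partial_v\phi_s(v)\,T_vf\,dv$ for $f\in\Sa$. So our operator has the kernel
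\[
  \phi_s+\frac{4s^2}{9}\,\partial_v\phi_s
  =\Big(1+\frac{4s^2}{9}\Big(\frac{s^2}{4v^2}-\frac{3}{2v}\Big)\Big)\phi_s
  =\Big(1-\frac{s^2}{3v}\Big)^2\phi_s .
\]
This is nonnegative, and its integral is $1$ because $\int_0^\infty\partial_v\phi_s\,dv=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:key}]
Take $t=s^2/9$. By Lemma \ref{lem:complete}, $(1+tA)^2P_sf=Q_{s/2}^2f$. Lemma \ref{lem:expand} with $g=P_sf$ and the Kadison--Schwarz inequality give
\[
  2t\,\Gamma[P_sf]\leq J_t\big|Q_{s/2}^2f\big|^2\leq J_tQ_{s/2}^2|f|^2 .\qedhere
\]
\end{proof}

The only curvature used was $\Gamma^2[P_sf]\geq0$. Taking norms in $L^{p/2}(\M)$ also yields the $L^p$ estimates of \cite[Proposition 3.5]{GP} for all $2\leq p\leq\infty$, with constant $\kappa=3/\sqrt2$.

So far $\Gamma$ is defined only on $\Sa$. A routine density argument gives a meaning to $\Gamma[P_sf]$ for every $f\in\M$.

\begin{corollary}\label{cor:D}
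The map $\delta P_s$ has a unique weak-$\ast$ continuous extension $D_s:\M\to\M[H^c]$. It satisfies $\|D_s\|\leq\kappa/s$ and $D_{s+r}=D_sP_r$.
\end{corollary}

\begin{proof}
Let $\omega$ be a normal functional on $\M[H^c]$. Writing it as a sum of vector functionals and using the Cauchy--Schwarz inequality, we find a positive $\varphi\in\M_\ast$ with $|\omega(\xi)|^2\leq\varphi(|\xi|^2)$ for all $\xi$. By Proposition \ref{prp:key},
\[
  |\omega(\delta P_sf)|^2\leq\kappa^2s^{-2}\,(\varphi\circ\Theta_s)(|f|^2)\qquad(f\in\Sa).
\]
Thus $\omega\circ\delta P_s$ is $\sigma$-strongly continuous on $\Sa$, and it extends uniquely to a normal functional on $\M$. Proposition \ref{prp:key} also gives $\|\delta P_sf\|_\infty\leq\kappa s^{-1}\|f\|_\infty$, so by Kaplansky's density theorem the extension has norm at most $\kappa\|\omega\|/s$. (See \cite[Chapter II]{Tak} for both facts.) Let $D_s$ be the adjoint of the resulting map between the preduals. Uniqueness and the last identity follow from the density of $\Sa$.
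\end{proof}

For $f\in\M$ we set $\Gamma[P_sf]=|D_sf|^2$.

\subsection*{Proof of the boundedness}
It remains to integrate in $s$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
The first inequality holds because $|P_s'f|^2\leq\widehat\Gamma[P_sf]$. For the second, Corollary \ref{cor:D} shows that $s\mapsto D_s$ is $C^1$ in norm, that $D_{s+r}'=D_sP_r'$, and that $D_s\to0$ as $s\to\infty$. Integrating $\frac{d}{dr}D_{2r}=2D_rP_r'$ gives
\begin{equation}\label{eq:formula}
  -D_sf=2\int_{s/2}^\infty D_rP_r'f\,dr .
\end{equation}
Therefore
\begin{equation}\label{eq:bound}
  \|D_sf\|_\infty\leq2\kappa\,\|f\|_{\Hol}\int_{s/2}^\infty r^{\alpha-2}\,dr
  \leq\frac{4\kappa}{1-\alpha}\,s^{\alpha-1}\|f\|_{\Hol}.
\end{equation}
Since $\widehat\Gamma[P_sf]=|D_sf|^2+|P_s'f|^2$ and $(4\kappa)^2+1=73<9^2$, the theorem follows.
\end{proof}

Formally $P_s'\R f=-\delta P_sf$, so \eqref{eq:bound} is already the inequality of Theorem \ref{thm:A}. What is left is to define $\R$ on the completed class and to check that it takes values in the right space.

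\begin{proof}[Proof of Theorem \ref{thm:A}]
We first pass the intertwining to $P_s$. By Lemma \ref{lem:expand}, $\|\delta g\|_\infty\leq\|(1+A)^2g\|_\infty$ on $\Sa$. For $g\in\Sa$, the integral \eqref{eq:sub} for $P_sg$ converges in the norm on the right. So $\delta$ passes inside it, and \eqref{eq:intertwining} gives $\delta P_sg=P_s\delta g$. By density, $P_sD_r=D_{s+r}$ on $\M$.

Following \eqref{eq:formula}, define $\R:X_\alpha(\M)\to X_\alpha(\M[H^c])$ by
\[
  (\R u)(s)=2\int_{s/2}^\infty D_ru(r)\,dr .
\]
Precisely, $\R$ is the adjoint of the map that sends $\omega$ to $r\mapsto2(D_r)_\ast\int_0^{2r}\omega(s)\,ds$. By Fubini's theorem and the integral in \eqref{eq:bound}, this map has norm at most $4\kappa/(1-\alpha)$ between the preduals. So $\R$ is weak-$\ast$ continuous and $\|\R\|\leq9/(1-\alpha)$.

Let $f\in\M$ have $\|f\|_{\Hol}<\infty$. By \eqref{eq:formula}, $\R f$ is the function $s\mapsto-D_sf$. If $f=A^{1/2}g$ with $g\in\Sa$, then
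\[
  P_s'\delta g=D_s'g=D_{s/2}P_{s/2}'g=-D_sf .
\]
Hence $\R A^{1/2}g=\delta g$, and $\R$ does extend $\delta A^{-1/2}$. For general $f$ as above, put $F_n=\int_{1/n}^nD_rf\,dr\in\M[H^c]$. Since $P_sF_n=\int_{s+1/n}^{s+n}D_rf\,dr$, we have
\[
  P_s'F_n=D_{s+n}f-D_{s+1/n}f .
\]
By \eqref{eq:bound} these functions are bounded in $X_\alpha(\M[H^c])$, and they converge in norm to $-D_sf$ for each $s$. By dominated convergence $F_n\to\R f$ weak-$\ast$, so $\R f\in\Hol(\Ts;H^c)$. Such $f$ are weak-$\ast$ dense in $\Hol(\Ts)$, and therefore $\R$ maps all of $\Hol(\Ts)$ into $\Hol(\Ts;H^c)$.
\end{proof}

\begin{remark}
Once $\delta P_s=P_s\delta$ is known, Proposition \ref{prp:key} does not even need the resolvent. Let $t=4s^2/9$ and $L=1+tA$. The expansion of $|Lg|^2$ and the positivity of $Q_s=P_sL$ give
\[
  2t\,|\delta P_sg|^2\leq2t\,P_s\Gamma[g]\leq P_s|Lg|^2-Q_s|g|^2\leq P_s|Lg|^2 .
\]
Taking $g=P_sf$ yields $2t\,|\delta P_{2s}f|^2\leq P_sQ_s|f|^2$. The same line is valid for matrices over $\Sa$. So the bound in Theorem \ref{thm:A} also holds for the completely bounded norm.
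\end{remark}

\begin{remark}
In \cite[Theorem 3.7]{GP} the norms are written in the quotient $\M/\ker A^{1/2}$. The upper estimate of Theorem \ref{thm:B} holds in that form too. Indeed, \eqref{eq:formula} remains true with $P'$ in place of $D$. Both $D_r$ and $P_r'$ have norm $O(1/r)$, and both vanish on $\ker A^{1/2}$, because there they do not depend on $r$. So only the quotient norm of $P_r'f$ enters \eqref{eq:bound} and its analogue for $P'$. In the lower estimate, $\widehat\Gamma[P_sf]$ has to be measured in $\M$, as we have done: for $f(x)=e^{ix}$ on the circle it is the constant $2e^{-2s}$.
\end{remark}

\begin{thebibliography}{GHH26}

\bibitem[AMS16]{AMS}
L. Ambrosio, A. Mondino and G. Savar\'e.
On the Bakry--\'Emery condition, the gradient estimates and the local-to-global property of $\mathrm{RCD}^\ast(K,N)$ metric measure spaces.
\emph{J. Geom. Anal.} 26 (2016), 24--56. arXiv:1309.4664.

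\bibitem[BGL14]{BGL}
D. Bakry, I. Gentil and M. Ledoux.
\emph{Analysis and Geometry of Markov Diffusion Operators}.
Grundlehren Math. Wiss. 348, Springer, 2014.

\bibitem[CS03]{CS}
F. Cipriani and J.-L. Sauvageot.
Derivations as square roots of Dirichlet forms.
\emph{J. Funct. Anal.} 201 (2003), 78--120.

\bibitem[GP19]{GP}
A. Gonz\'alez-P\'erez.
H\"older classes via semigroups and Riesz transforms.
arXiv:1904.10332, 2019.

\bibitem[GHH26]{GHH}
Q. Guo, X. Huang and Y. C. Huang.
Nonnegative Bakry--\'Emery curvature on bounded-degree graphs implies volume doubling and Poincar\'e inequalities.
arXiv:2607.15522, 2026.

\bibitem[HJ24]{HJ}
G. Hong and Y. Jing.
Campanato spaces via quantum Markov semigroups on finite von Neumann algebras.
arXiv:2409.14414, 2024.

\bibitem[HJL26]{HJL}
G. Hong, Y. Jing and P. Li.
Campanato spaces via quantum semigroups.
arXiv:2609.22898, 2026.

\bibitem[JM10]{JM10}
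M. Junge and T. Mei.
Noncommutative Riesz transforms: a probabilistic approach.
\emph{Amer. J. Math.} 132 (2010), 611--680.

\bibitem[JM12]{JM12}
M. Junge and T. Mei.
BMO spaces associated with semigroups of operators.
\emph{Math. Ann.} 352 (2012), 691--743.

\bibitem[Mei08]{Mei}
T. Mei.
Tent spaces associated with semigroups of operators.
\emph{J. Funct. Anal.} 255 (2008), 3356--3406.

\bibitem[Ste70a]{SteSI}
E. M. Stein.
\emph{Singular Integrals and Differentiability Properties of Functions}.
Princeton University Press, 1970.

\bibitem[Ste70b]{SteLP}
E. M. Stein.
\emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}.
Princeton University Press, 1970.

\bibitem[Tak79]{Tak}
M. Takesaki.
\emph{Theory of Operator Algebras I}.
Springer, 1979.

\end{thebibliography}

\end{document}
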